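\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}

\begin{document}

\title{Parity Descent and Cyclotomic Littlewood Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borwein and Choi conjectured a classification of the polynomials with $N$ coefficients, each $\pm 1$, whose roots are all roots of unity. We prove their conjecture for every $N$ which has no two odd divisors within a factor of $2$ of each other. This allows any power of $2$ in $N$ together with arbitrarily many odd primes. For all $N$ we prove the inductive step of the conjecture when the length of the first run of equal coefficients has at most one odd prime factor. Both results come from a \emph{parity descent} theorem for finite products of the functions $(1-x^d)/(1+x^d)$. The conjecture in full remains open.
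\end{abstract}

\maketitle

\section{Introduction}

A \emph{Littlewood polynomial} of \emph{length} $N$ is a polynomial $P(x) = \sum_{n=0}^{N-1} a_n x^n$ with every $a_n = \pm 1$. We call $P$ \emph{cyclotomic} if all of its roots are roots of unity. Which sequences of signs give cyclotomic polynomials? Write $\Phi_d$ for the $d$th cyclotomic polynomial. Here are the examples of length $6$ that begin with two plus signs.

\begin{center}
\begin{tabular}{|c|l|}
\hline
signs & $P(x)$\\
\hline
${+}{+}{+}{+}{+}{+}$ & $\Phi_2(x)\Phi_3(x^2)$\\
\hline
${+}{+}{-}{-}{+}{+}$ & $\Phi_2(x)\Phi_3(-x^2)$\\
\hline
${+}{+}{+}{-}{-}{-}$ & $\Phi_3(x)\Phi_2(-x^3)$\\
\hline
\end{tabular}
\end{center}

Each row arises from a shorter example by repeating every sign a fixed number of times. Borwein and Choi predicted that this operation, together with $P(x) \mapsto \pm P(\pm x)$, generates all examples.

\begin{conj}[{\cite{BC}}]
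\label{conj BC}
A Littlewood polynomial of length $N$ is cyclotomic if and only if it has the form
\begin{equation}
\label{eqn BC}
    \pm\,\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots \Phi_{p_r}(\pm x^{p_1p_2\cdots p_{r-1}}),
\end{equation}
where $N = p_1p_2\cdots p_r$ and the $p_s$ are primes, not necessarily distinct.
\end{conj}

Every polynomial \eqref{eqn BC} is clearly a cyclotomic Littlewood polynomial, so the issue is the converse. It is known when $N$ is odd and when $N$ has at most one odd prime factor (see Section \ref{sec related}). Our main result covers even lengths with any number of odd prime factors.

\begin{thm}
\label{thm intro main}
Suppose that $N$ has no odd divisors $g$ and $k$ with $g < k < 2g$. Then Conjecture \ref{conj BC} holds in length $N$.
\end{thm}

For example, the hypothesis holds for $N = 2^t p_1^{b_1}\cdots p_r^{b_r}$ whenever the odd primes $p_s$ satisfy $p_s > 2p_1^{b_1}\cdots p_{s-1}^{b_{s-1}}$. There is no restriction on $t$ or $r$.

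\subsection{Runs of coefficients}

A \emph{run} of $P$ is a maximal block of consecutive equal coefficients. Conjecture \ref{conj BC} would follow by induction if the length of the first run always divided the lengths of the other runs. Our second result gives a condition for this which places no restriction on $N$.

\begin{thm}
\label{thm intro runs}
Let $P$ be a cyclotomic Littlewood polynomial whose first run has length $i$. If at most one odd prime divides $i$, then
\[
    P(x) = (1 + x + \cdots + x^{i-1})\,P_1(x^i)
\]
for some cyclotomic Littlewood polynomial $P_1$.
\end{thm}

\subsection{Parity descent}

Both theorems are proved by writing $(1-x)P(x)/(1-x^N)$ as an Euler product in the functions $t_d = (1-x^d)/(1+x^d)$. All nonconstant coefficients of this series are $0$ or $\pm 2$. The main point is that this property survives when the factors with odd $d$ are deleted.

\begin{thm}[Parity descent]
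\label{thm intro descent}
Let $f_1, f_2, \ldots$ be integers, all but finitely many zero. If every nonconstant coefficient of $\prod_{d} t_d^{f_d}$ lies in $\{0,\pm 2\}$, then the same is true of $\prod_{d\ \mathrm{even}} t_d^{f_d}$.
\end{thm}

To prove this we compute the mean square of the coefficients of the second product by Parseval's identity. The result can never exceed a lower bound that comes from a congruence modulo $4$, so the two are equal. Theorems \ref{thm intro main} and \ref{thm intro runs} follow from a second forced equality of this kind, for a correlation at a nonzero shift.

We do not prove Conjecture \ref{conj BC} for all $N$. Section \ref{sec remains} identifies the one term in the argument that we cannot control in general.

\subsection{Related work}
\label{sec related}

Borwein and Choi \cite{BC} classified the cyclotomic polynomials with odd coefficients by means of Graeffe's root squaring, and proved Conjecture \ref{conj BC} when $N$ is odd or a power of $2$. Akhtari and Choi \cite{AC} proved it for $N = 2^tp^b$ and for polynomials without repeated roots. Further special cases were treated by Thangadurai \cite{Th} and by Hong and Cao \cite{HC}. Borwein, Choi, and Ferguson \cite{BCF} studied the consequences of the conjecture for $L^4$ norms.

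The earlier work relates the coefficients of $P$ to the power sums of its roots through Newton's identities. Our exponents $f_d$ carry the same information as those power sums. Lemma \ref{lem product} is a form of the reduction modulo $2$ used in \cite{BC}, and Lemma \ref{lem first} adapts the argument given there for odd $N$. The new ingredients are the averaging arguments of Sections \ref{sec descent} and \ref{sec runs}.

\section{Product expansions}
\label{sec products}

For $d \geq 1$ let
\[
    t_d = \frac{1-x^d}{1+x^d} = 1 + 2\sum_{k\geq 1}(-1)^k x^{kd}.
\]

\begin{defn}
A \emph{$t$-product} is a power series
\[
    U(x) = \prod_{d\geq 1} t_d^{f_d} = 1 + \sum_{n\geq 1} u_n x^n,
\]
where the $f_d$ are integers and the \emph{support} $\{d : f_d \neq 0\}$ is finite. We call $U$ \emph{flat} if $u_n \in \{0,\pm 2\}$ for all $n \geq 1$. We call $U$ \emph{alternating} if every coefficient of $U/(1-x)$ is $\pm 1$. Equivalently, $U$ is flat and the nonzero $u_n$ are $-2, 2, -2, 2, \ldots$ in order.
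\end{defn}

Since $t_d^{\pm 1} \equiv 1 + 2\sum_{k \geq 1} x^{kd} \bmod 4$, every $t$-product satisfies
\begin{equation}
\label{eqn mod 4}
    u_n \equiv 2\sum_{d\mid n} f_d \bmod 4.
\end{equation}

\begin{lemma}
\label{lem product}
Let $P$ be a cyclotomic Littlewood polynomial of length $N$ with $P(0) = 1$. Then
\[
    U(x) = \frac{(1-x)P(x)}{1-x^N}
\]
is an alternating $t$-product, and the odd part of each element of its support divides $N$.
\end{lemma}

\begin{proof}
The coefficients of $U/(1-x)$ are those of $P$ repeated periodically, so they are $\pm 1$. In particular $U \equiv 1 \bmod 2$.

Suppose that $\Phi_{2^sm}$ divides $P$, with $m$ odd. Then $\Phi_m$ divides $1 - x^N$ in $\FF_2[x]$, and so $m \mid N$. Since $\Phi_d = \pm\prod_{c\mid d}(1-x^c)^{\mu(d/c)}$, we may write $U = \prod_d (1-x^d)^{e_d}$, where the $e_d$ are integers and the product runs over finitely many $d$ with odd part dividing $N$. Reduction modulo $2$ gives
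\[
    \prod_{m\ \mathrm{odd}} (1 + x^m)^{E_m} = 1 \quad\text{in } \FF_2(x), \qquad E_m = \sum_{s\geq 0} 2^s e_{2^sm}.
\]
If $m$ were the largest index with $E_m \neq 0$, the left side would have a zero or a pole at a primitive $m$th root of unity. Hence all $E_m$ vanish. For odd $m$ and $s \geq 0$ define
\[
    f_{2^sm} = -\sum_{r > s} 2^{r-s-1}e_{2^rm}.
\]
Then $e_d = 2f_d - f_{d/2}$ for even $d$, and $e_d = 2f_d$ for odd $d$ because $E_d = 0$. As $t_d = (1-x^d)^2/(1-x^{2d})$, it follows that $U = \prod_d t_d^{f_d}$.
\end{proof}

Next we compare coefficients just beyond the first place where a flat $t$-product fails to be a series in $x^q$.

\begin{lemma}
\label{lem first}
Let $U$ be a flat $t$-product and let $q \geq 1$. Suppose that some element of the support is not divisible by $q$, and let $j$ be the least such element.
\begin{enumerate}
    \item We have $u_j \neq 0$.
    \item Suppose that $j$ is odd and that $q$ divides the least odd element $o$ of the support. Then the support contains an even number which is less than $2j$ and not divisible by $q$.
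\end{enumerate}
\end{lemma}

\begin{proof}
Write $U = U'U''$, where $U' = \sum_n u'_n x^n$ collects the factors with $q \mid d$. Then $U'$ is a series in $x^q$, and
\[
    U'' \equiv 1 - 2\sum_{q\nmid d} f_d x^d \bmod x^{2j}.
\]
Thus for $n < 2j$ with $q \nmid n$,
\begin{equation}
\label{eqn first}
    u_n = -2\sum_{\substack{j \leq d\leq n\\ q\nmid d}} f_d\, u'_{n-d}.
\end{equation}
(1) Taking $n = j$ gives $u_j = -2f_j \neq 0$.

\noindent (2) We have $o < j$, so \eqref{eqn first} applies to the even number $n = o + j$. If the claim fails, then only odd $d$ contribute. For these $d$ the index $n - d$ is odd and at most $o$. The first term of odd degree in $U'$ is $-2f_ox^o$. Therefore $u_{o+j} = 4f_of_j$, which contradicts flatness.
\end{proof}

\section{Parity descent}
\label{sec descent}

Let $U$ be a flat $t$-product. We use the following notation for the rest of the paper. Factor $U = VW$, where
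\[
    V = \prod_{d\ \mathrm{odd}} t_d^{f_d}, \qquad W = \prod_{d\ \mathrm{even}} t_d^{f_d} = 1 + \sum_{n\geq 1} w_nx^n.
\]
Define periodic functions $\gamma, \omega : \ZZ \rightarrow \{0,1\}$ and a sign $\sigma$ by
\[
    \gamma(n) \equiv \sum_{\substack{d\mid n\\ d\ \mathrm{odd}}} f_d \bmod 2, \qquad
    \omega(n) \equiv \sum_{\substack{d\mid n\\ d\ \mathrm{even}}} f_d \bmod 2, \qquad
    \sigma = \prod_{d\ \mathrm{odd}} (-1)^{f_d}.
\]
Call $n$ a \emph{$\gamma$-point} if $\gamma(n) = 1$ and an \emph{$\omega$-point} if $\omega(n) = 1$. Note that $\gamma$ has an odd period and that all $\omega$-points are even. The mean value of a periodic function of $n$ is denoted by $\EE$.

\begin{prop}
\label{prop parseval}
Let $U$ be a flat $t$-product. Then the sequences $(u_n)_{n \geq 1}$ and $(w_n)_{n \geq 1}$ are periodic, and for all $h \geq 0$,
\begin{equation}
\label{eqn parseval}
    \EE\big[(-1)^n u_nu_{n+h}\big] = \sigma\, \EE\big[w_nw_{n+h}\big].
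\end{equation}
\end{prop}

\begin{proof}
The rational functions $U$ and $W$ are finite at infinity, and their poles are roots of unity. The poles of $U$ are simple because its coefficients are bounded. Since $V(-x) = 1/V(x)$ and $W(-x) = W(x)$, we have
\begin{equation}
\label{eqn graeffe}
    U(x)U(-x) = W(x)^2,
\end{equation}
so the poles of $W$ are simple too. For a root of unity $\zeta$ let $\hat u(\zeta) = \lim_{x\rightarrow\zeta}(1 - x/\zeta)U(x)$, and define $\hat w(\zeta)$ in the same way. By partial fractions,
\[
    u_n = \sum_\zeta \hat u(\zeta)\zeta^{-n}, \qquad w_n = \sum_\zeta \hat w(\zeta)\zeta^{-n}
\]
for $n \geq 1$. Hence both sequences are periodic. They are real, so
\[
    \EE\big[(-1)^nu_nu_{n+h}\big] = \sum_\zeta \hat u(\zeta)\overline{\hat u(-\zeta)}\,\zeta^{-h}, \qquad
    \EE\big[w_nw_{n+h}\big] = \sum_\zeta |\hat w(\zeta)|^2\zeta^{-h}.
\]
It remains to show that
\begin{equation}
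\label{eqn residues}
    \hat u(\zeta)\overline{\hat u(-\zeta)} = \sigma|\hat w(\zeta)|^2.
\end{equation}
By \eqref{eqn graeffe} we have $\hat u(\zeta)\hat u(-\zeta) = \hat w(\zeta)^2$. If $\hat w(\zeta) = 0$, then both sides of \eqref{eqn residues} vanish. Otherwise $V = U/W$ is finite and nonzero at $\zeta$, and
\[
    \hat u(\zeta) = V(\zeta)\hat w(\zeta), \qquad \hat u(-\zeta) = V(\zeta)^{-1}\hat w(\zeta).
\]
From $t_d(1/x) = -t_d(x)$ we get $\overline{V(\zeta)} = V(1/\zeta) = \sigma V(\zeta)$, and \eqref{eqn residues} follows.
\end{proof}

From now on $u_n$ and $w_n$ denote the periodic extensions of these sequences to all $n\in\ZZ$. The next result contains Theorem \ref{thm intro descent}.

\begin{thm}[Parity descent]
\label{thm descent}
Let $U$ be a flat $t$-product. Then
\begin{enumerate}
    \item $W$ is flat, with $|w_n| = 2\omega(n)$.
    \item $(-1)^{\gamma(n)} = \sigma$ for every $\omega$-point $n$.
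\end{enumerate}
\end{thm}

\begin{proof}
Flatness and \eqref{eqn mod 4} give
\[
    \tfrac14 u_n^2 = \gamma(n) + (-1)^{\gamma(n)}\omega(n).
\]
Applied to $W$, the congruence \eqref{eqn mod 4} gives $\frac14 w_n^2 \geq \omega(n)$. Since $\gamma$ has an odd period, $\EE[(-1)^n\gamma(n)] = 0$. Since $\omega$-points are even, \eqref{eqn parseval} with $h = 0$ now shows that
\[
    \EE\big[\omega(n)\big] \leq \tfrac14\EE\big[w_n^2\big] = \EE\big[\sigma(-1)^{\gamma(n)}\omega(n)\big] \leq \EE\big[\omega(n)\big].
\]
Both inequalities are averages of termwise inequalities between periodic functions, so equality holds in each of them for every $n$. The first equality is (1) and the second is (2).
\end{proof}

If $V \neq 1$, let $o$ denote the least odd element of the support of $U$. Lemma \ref{lem first} (1) with $q = 2$ shows that $u_o \neq 0$, so $o$ is the least positive $\gamma$-point.

\begin{cor}
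\label{cor divides}
Let $U$ be a flat $t$-product with $V \neq 1$.
\begin{enumerate}
    \item If $q$ divides $o$ and every $\omega$-point, then $q$ divides every element of the support.
    \item If $\sigma = -1$, then $o$ divides every element of the support.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Lemma \ref{lem first} (1), applied to the flat $t$-product $W$, shows that $q$ divides every even element of the support. By Lemma \ref{lem first} (2) it then divides every odd element.

\noindent (2) Suppose not, and let $j$ be the least element of the support not divisible by $o$. The support contains an even number less than $2j$ and not divisible by $o$. This is clear if $j$ is even, and it follows from Lemma \ref{lem first} (2) if $j$ is odd. Let $j'$ be the least such number. Lemma \ref{lem first} (1) for $W$ shows that $\omega(j') = 1$, so $\gamma(j') = 1$ by Theorem \ref{thm descent} (2). Thus some odd element $d$ of the support divides $j'$. But then $d \leq j'/2 < j$ and $o \nmid d$, contrary to the choice of $j$.
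\end{proof}

\section{Runs of coefficients}
\label{sec runs}

Corollary \ref{cor divides} leaves the case $\sigma = 1$, where we will use the alternation of signs. Fix an odd $M$ and an integer $T \geq 2$ such that every element of the support divides $2^TM$. Then $\gamma(n)$ depends only on $\gcd(n,M)$, while $\omega(n)$ depends only on
\[
    a = n \bmod 2^T \qquad\text{and}\qquad G = \gcd(n,M).
\]
We also write $\omega(a,G)$ for $\omega(n)$.

Suppose that $\sigma = 1$ and that both $\gamma$-points and $\omega$-points exist. By Theorem \ref{thm descent} (2) no integer is of both kinds, so
\begin{equation}
\label{eqn disjoint}
    \tfrac12|u_n| = \gamma(n) + \omega(n) \leq 1.
\end{equation}
A \emph{mixed distance} is a number $|y - p|$, where $y$ is a $\gamma$-point and $p$ is an $\omega$-point. Let $g \geq 1$ be the least mixed distance.

\begin{lemma}
\label{lem distance}
Under these assumptions,
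\begin{enumerate}
    \item Every mixed distance less than $2g$ divides $M$, and in particular is odd.
    \item $\gcd(y,p,M) \geq g$ for every $\gamma$-point $y$ and every $\omega$-point $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a $\gamma$-point, let $p$ be an $\omega$-point, and put $c = \gcd(y-p,M)$. Choose $\lambda$ coprime to $2M$ with $\lambda(y-p) \equiv c \bmod M$. Then $\lambda p$ is an $\omega$-point, and $\lambda p + c$ is a $\gamma$-point because it is congruent to $\lambda y$ modulo $M$. Hence
\begin{equation}
\label{eqn distance}
    \gcd(y-p,M) \geq g.
\end{equation}
(1) If $|y-p| < 2g$, then $c$ is a divisor of $|y-p|$ exceeding half of it. Thus $|y-p| = c$.

\noindent (2) For each prime power $\ell^b$ exactly dividing $M$ there is a sign such that $\gcd(\pm y - p,\ell^b) = \gcd(y,p,\ell^b)$, since $\ell$ is odd. Choose $y'$ congruent to this $\pm y$ modulo each $\ell^b$. Then $y'$ is a $\gamma$-point and $\gcd(y'-p,M) = \gcd(y,p,M)$, so \eqref{eqn distance} applies.
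\end{proof}

We also need a symmetry of three term progressions with common difference $g$.

\begin{lemma}
\label{lem exchange}
Let $g$ divide the odd number $M$. For $m$ uniformly distributed in $\ZZ/M\ZZ$ let $G_s = \gcd(m + sg, M)$.
\begin{enumerate}
    \item The distribution of $(G_0,G_1,G_2)$ is invariant under all permutations of the three entries.
    \item Let $A, B, C$ divide $M/g$. The triple $(gA,gB,gC)$ occurs as $(G_0,G_1,G_2)$ if and only if $A$, $B$, $C$ are pairwise coprime and, in case $3$ divides $M/g$, one of them is divisible by $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may work modulo one prime power $\ell^b$ exactly dividing $M$. Let $\ell^c$ exactly divide $g$. If $c = b$ or $\ell^c \nmid m$, then the $\ell$-parts of $G_0$, $G_1$, $G_2$ are equal. Otherwise $m$, $m+g$, $m+2g$ are all divisible by $\ell^c$, and at most one is divisible by $\ell^{c+1}$ since $\ell$ is odd. For $c < v \leq b$, the number of residues $m$ for which $G_s$ has $\ell$-part $\ell^v$ is positive and independent of $s$. Finally, when $c < b$, all three $\ell$-parts can equal $\ell^c$ if and only if $\ell > 3$. Both claims follow.
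\end{proof}

The following proposition is the heart of the proof.

\begin{prop}
\label{prop obstruction}
Let $U$ be an alternating $t$-product with $V \neq 1$, and suppose that $o$ does not divide every element of the support. Then $\sigma = 1$, there exist $\omega$-points, and there are an $\omega$-point $p$ and an integer $k$ such that
\begin{equation}
\label{eqn obstruction}
    g < k < 2g, \qquad \gamma(p+k) = \gamma(p+2g) = 1.
\end{equation}
\end{prop}

\begin{proof}
Corollary \ref{cor divides} shows that $\sigma = 1$ and that some $\omega$-point is not divisible by $o$. Lemma \ref{lem distance} (2) then gives $g < o$, and hence
\begin{equation}
\label{eqn gamma g}
    \gamma(g) = 0.
\end{equation}
We assume that \eqref{eqn obstruction} has no solution and derive a contradiction in five steps.

Let $\Gamma_h(n)$ and $\Omega_h(n)$ be the numbers of $\gamma$-points and $\omega$-points strictly between $n$ and $n + h$. Since the nonzero $u_n$ alternate in sign, \eqref{eqn disjoint} gives for $h \geq 1$
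\begin{equation}
\label{eqn signs}
    -\tfrac14 u_nu_{n+h} = \big(\gamma(n) + \omega(n)\big)\big(\gamma(n+h) + \omega(n+h)\big)(-1)^{\Gamma_h(n) + \Omega_h(n)}.
\end{equation}
Define
\[
    I_h = \EE\big[\omega(n)\omega(n+h)(-1)^{\Omega_h(n)}\big].
\]
Since $\gamma$ has an odd period,
\begin{equation}
\label{eqn gamma cancels}
    \EE\big[(-1)^n\gamma(n)\gamma(n+h)(-1)^{\Gamma_h(n)}\big] = 0.
\end{equation}

\medskip
\noindent\emph{Step 1: shifts less than $2g$.}
Let $h$ be even with $0 < h < 2g$. By Lemma \ref{lem distance} (1), $h$ is not a mixed distance. So if $u_nu_{n+h} \neq 0$, then $n$ and $n+h$ are points of the same kind. No point of the other kind lies between them, as it would be at distance less than $g$ from one of them. Thus \eqref{eqn parseval}, \eqref{eqn signs}, and \eqref{eqn gamma cancels} imply
\begin{equation}
\label{eqn small shifts}
    -\tfrac14\EE\big[w_nw_{n+h}\big] = I_h.
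\end{equation}

Call two consecutive $\omega$-points $n < n'$ a \emph{bad pair} if $w_n = w_{n'}$. Let $\beta_h \geq 0$ be the density of those $n$ for which $n, n+h$ is a bad pair. Suppose there are no bad pairs at distance less than $h$. Then any two $\omega$-points $n$, $n+h$ which do not form a bad pair satisfy $-\frac14 w_nw_{n+h} = (-1)^{\Omega_h(n)}$, while a bad pair gives $-1$ in place of $1$. Therefore
\begin{equation}
\label{eqn bad}
    -\tfrac14\EE\big[w_nw_{n+h}\big] = I_h - 2\beta_h.
\end{equation}
By periodicity, $\beta_h = 0$ only if there are no bad pairs at distance $h$. Comparing \eqref{eqn small shifts} with \eqref{eqn bad}, we see by induction that there are no bad pairs at distance less than $2g$. In particular \eqref{eqn bad} holds for $h = 2g$.

\medskip
\noindent\emph{Step 2: the shift $2g$.}
For periodic functions $F_0, F_1, F_2$ write
\[
    [F_0,F_1,F_2] = \EE\big[F_0(n)F_1(n+g)F_2(n+2g)\big].
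\]
We evaluate $-\frac14\EE[(-1)^nu_nu_{n+2g}]$ from \eqref{eqn signs}, according to the kinds of the endpoints $n$ and $n+2g$.

Suppose both are $\omega$-points. A $\gamma$-point between them can only be the midpoint, and in that case there is no $\omega$-point between them. These terms contribute $I_{2g} - 2[\omega,\gamma,\omega]$.

Suppose both are $\gamma$-points. An $\omega$-point between them can only be the midpoint. In that case there is no $\gamma$-point between them, and $n$ is odd because $g$ is odd. By \eqref{eqn gamma cancels} these terms contribute $2[\gamma,\omega,\gamma]$.

Suppose $n$ is an $\omega$-point and $n + 2g$ is a $\gamma$-point. An $\omega$-point between them would give an even mixed distance less than $2g$, so there is none. Since \eqref{eqn obstruction} has no solution, the only possible $\gamma$-point between them is $n+g$. These terms contribute $[\omega,1-2\gamma,\gamma]$. The terms with the endpoints in the opposite order contribute the same amount, since $\gamma$ and $\omega$ are invariant under $n \mapsto -n$.

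By \eqref{eqn parseval} and \eqref{eqn bad} the total is $I_{2g} - 2\beta_{2g}$. Hence
\begin{equation}
\label{eqn before exchange}
    \beta_{2g} + [\omega,1,\gamma] - 2[\omega,\gamma,\gamma] + [\gamma,\omega,\gamma] - [\omega,\gamma,\omega] = 0.
\end{equation}
The residues of $n$ modulo $2^T$ and modulo $M$ are independent. A bracket in which $\omega$ appears only once is therefore unchanged if we replace $\omega(a,G)$ by its average over $a$, which is a function of $G$ alone. Lemma \ref{lem exchange} (1) now gives $[\omega,1,\gamma] = [\omega,\gamma,1]$ and $[\gamma,\omega,\gamma] = [\omega,\gamma,\gamma]$. Thus \eqref{eqn before exchange} becomes
\[
    \beta_{2g} + [\omega,\gamma,1-\gamma-\omega] = 0.
\]
By \eqref{eqn disjoint} both terms are means of nonnegative periodic functions. We conclude that
\begin{equation}
\label{eqn no bad}
    \text{there is no bad pair at distance } 2g,
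\end{equation}
and that
\begin{equation}
\label{eqn triples}
    \omega(a,G_0)\,\gamma(G_1)\,\big(1 - \gamma(G_2) - \omega(a+2g,G_2)\big) = 0
\end{equation}
for all $a \in \ZZ/2^T\ZZ$ and all triples $(G_0,G_1,G_2)$ that occur in Lemma \ref{lem exchange}.

\medskip
\noindent\emph{Step 3: some $\omega$-point $p$ has $\gcd(p,M) = g$.}
Color a divisor $A$ of $M/g$ red if $\omega(a,gA) = 1$ for some $a$, blue if $\gamma(gA) = 1$, and white otherwise. The colors are exclusive by \eqref{eqn disjoint}. By \eqref{eqn triples}, no triple $(gA,gB,gC)$ occurs with $A$ red, $B$ blue, and $C$ white.

There is an $\omega$-point $p$ such that $p + g$ is a $\gamma$-point, and $g \mid p$ by Lemma \ref{lem distance} (2). This gives a red $A$ and a blue $B$ which are coprime. By \eqref{eqn gamma g}, $1$ is not blue. Suppose $1$ is white. Then $(gA,gB,g)$ does not occur, so by Lemma \ref{lem exchange} (2) the prime $3$ divides $M/g$ but not $AB$. Hence the three triples
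\[
    (gA,gB,3g), \qquad (gA,3g,g), \qquad (3g,gB,g)
\]
all occur. They show in turn that $3$ is not white, not blue, and not red, which is absurd. So $1$ is red, as claimed. Lemma \ref{lem distance} (2) now implies that $g \mid o$.

\medskip
\noindent\emph{Step 4: comparison of the two ends of a triple.}
Suppose that $(G,o,G')$ occurs and that $\gamma(G) = \gamma(G') = 0$. We claim that, on even $a$, the functions $\omega(a,G)$ and $\omega(a,G')$ are constant and equal.

Applying \eqref{eqn triples} to this triple and to its reverse gives
\[
    \omega(a,G) \leq \omega(a+2g,G') \leq \omega(a+4g,G).
\]
Summing over $a$ shows that both inequalities are equalities. Since $g$ is odd, both functions depend only on $a \bmod 4$, and
\begin{equation}
\label{eqn swap}
    \omega(2G) = \omega(4G'), \qquad \omega(4G) = \omega(2G').
\end{equation}
Now $W(x) = U_1(x^2)$ for a $t$-product $U_1$, which is flat by Theorem \ref{thm descent} (1). Let $\gamma_1$, $\omega_1$, $\sigma_1$ be its invariants. For odd $H$ we have
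\[
    \omega(2H) = \gamma_1(2H), \qquad \omega(4H) \equiv \gamma_1(2H) + \omega_1(2H) \bmod 2.
\]
So if $\omega(2H) \neq \omega(4H)$, then $\omega_1(2H) = 1$, and Theorem \ref{thm descent} (2) for $U_1$ gives $(-1)^{\omega(2H)} = \sigma_1$. If $\omega(2G) \neq \omega(4G)$, then by \eqref{eqn swap} this applies to both $H = G$ and $H = G'$. It yields $\omega(2G) = \omega(2G') = \omega(4G)$, a contradiction. Thus the four numbers in \eqref{eqn swap} are equal, which proves the claim.

\medskip
\noindent\emph{Step 5: a bad pair around $o$.}
Let $G = \gcd(o-g,M)$ and $G' = \gcd(o+g,M)$. These are multiples of $g$, and the triple $(G,o,G')$ occurs. The numbers $o \pm g$ are positive, even, and less than $2o$. Hence $G, G' < o$ and $\gamma(G) = \gamma(G') = 0$. By Lemma \ref{lem exchange} (2), at least one of $(g,o,G')$ and $(G,o,g)$ occurs as well. Step 4 shows that $\omega(a,G)$, $\omega(a,G')$, and $\omega(a,g)$ all take the same constant value on even $a$, and by Step 3 this value is $1$. So $o - g$ and $o+g$ are $\omega$-points.

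By the minimality of $g$, the only point of either kind strictly between them is $o$. Since $U$ is alternating, $u_{o-g} = u_{o+g}$. On the other hand
\[
    \frac{U(x) + U(-x)}{2} = W\,\frac{V + V^{-1}}{2} = W + W\,\frac{(V-1)^2}{2V} \equiv W \bmod x^{2o},
\]
so $u_n = w_n$ for even $n$ with $0 < n < 2o$. Therefore $o - g$, $o+g$ is a bad pair. This contradicts \eqref{eqn no bad}.
\end{proof}

We now return to polynomials.

\begin{thm}
\label{thm runs}
Let $P$ be a cyclotomic Littlewood polynomial of length $N$ whose first run has length $i$. Suppose that at least one of the following holds.
\begin{enumerate}
    \item $N$ has no odd divisors $g$ and $k$ with $g < k < 2g$.
    \item At most one odd prime divides $i$.
\end{enumerate}
Then $i \mid N$, and $P(x) = (1 + x + \cdots + x^{i-1})P_1(x^i)$ for a cyclotomic Littlewood polynomial $P_1$ of length $N/i$.
\end{thm}

\begin{proof}
We may assume that $P(0) = 1$ and $i < N$. Let $U$ be as in Lemma \ref{lem product}, and let $M$ be the odd part of $N$. The first nonconstant term of $U$ is $-2x^i$, so $i$ is the least element of the support.

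It suffices to show that $i$ divides every element of the support. Indeed, $U$ is then a series in $x^i$. Since $u_{i+N} = u_i \neq 0$, we get $i \mid N$. The coefficients of $P$ change sign only at multiples of $i$, which gives the factorization. The roots of $P_1$ are powers of roots of $P$, so $P_1$ is cyclotomic.

If every element of the support is even, replace $U(x)$ by $U(x^{1/2})$ and $i$ by $i/2$. The new $t$-product is alternating, and the odd parts of $i$ and of the elements of the support do not change. So we may assume that $V \neq 1$.

Suppose that $i$ does not divide every element of the support. Then neither does $o$, and Proposition \ref{prop obstruction} provides $g$, $k$, and $p$ satisfying \eqref{eqn obstruction}. Both $g$ and $k$ divide $M$ by Lemma \ref{lem distance} (1), so (1) fails.

Hence (2) holds, and the odd divisors of $i$ are totally ordered by divisibility. We claim that some $q \geq g$ divides every $\gamma$-point. If $i$ is even, then $i$ is an $\omega$-point. Take $q$ to be the least value of $\gcd(y,i,M)$ over all $\gamma$-points $y$. It divides every $\gamma$-point, and $q \geq g$ by Lemma \ref{lem distance} (2). If $i$ is odd, then $i = o$. Take $q$ to be the least value of $\gcd(o,p')$ over all $\omega$-points $p'$. Again $q \geq g$, and $q$ divides $o$ and every $\omega$-point. By Corollary \ref{cor divides} (1) it divides every element of the support, and hence every $\gamma$-point.

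This proves the claim. But the $\gamma$-points $p + k$ and $p + 2g$ are distinct and differ by less than $g$, a contradiction.
\end{proof}

Case (2) of Theorem \ref{thm runs} is Theorem \ref{thm intro runs}. Case (1) gives our main result.

\begin{proof}[Proof of Theorem \ref{thm intro main}]
We use induction on $N$, noting that the hypothesis passes to divisors of $N$. The case $N = 1$ is trivial. Let $P$ be a cyclotomic Littlewood polynomial of length $N > 1$. The set of polynomials \eqref{eqn BC} is stable under $x \mapsto -x$, so we may assume that $a_0 = a_1$. Then the first run has length $i \geq 2$, and Theorem \ref{thm runs} gives
\[
    P(x) = (1 + x + \cdots + x^{i-1})P_1(x^i).
\]
By induction $P_1$ has the form \eqref{eqn BC}. If $i = p_1\cdots p_s$ is a factorization into primes, then
\[
    1 + x + \cdots + x^{i-1} = \Phi_{p_1}(x)\Phi_{p_2}(x^{p_1})\cdots\Phi_{p_s}(x^{p_1\cdots p_{s-1}}).
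\]
Hence $P$ has the form \eqref{eqn BC} as well.
\end{proof}

\subsection{Example}

The finiteness of the support cannot be dropped from these arguments, even when the first run has length $2$. Gauss's identity
\[
    \vartheta(x) := \prod_{d\geq 1} t_d = 1 + 2\sum_{n\geq 1}(-1)^nx^{n^2}
\]
shows that $\vartheta(x)/(1-x)$ has coefficients $\pm 1$ and no zeros in the open unit disk. The same is then true of
\[
    \frac{\vartheta(-x)}{1+x} = 1 + x - x^2 + x^3 + x^4 - x^5 + \cdots,
\]
whose first two runs have lengths $2$ and $1$. Thus Theorem \ref{thm intro runs} has no analog for power series without zeros in the disk. In our proof finiteness enters through the periodicity in Proposition \ref{prop parseval}.

\subsection{The remaining lengths}
\label{sec remains}

The results of Sections \ref{sec products} and \ref{sec descent} and Proposition \ref{prop obstruction} hold for all $N$. To prove Conjecture \ref{conj BC} in full it would be enough to exclude the configuration \eqref{eqn obstruction}. Its absence is used once, in Step 2. A $\gamma$-point strictly between $n+g$ and $n+2g$ reverses the sign of a term with endpoints of different kinds, and the resulting identity is no longer a sum of nonnegative quantities. We do not know how to bound these terms.

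\end{document}
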